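\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sS}{\mathsf{S}}

\title[On the limit distributions of exponents]{On the limit distributions of the exponents of isolated hypersurface singularities}
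\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the spectrum of any isolated hypersurface singularity with a large Milnor number is close to the convolution of a positive measure with the uniform distribution on the unit interval, and use this to describe the set of all limit distributions in K.~Saito's problem on the distribution of exponents.
\end{abstract}

\maketitle

\section{Introduction}

By the Thom--Sebastiani theorem for the spectrum \cite{SS,Var}, the exponents of a suspension $g(x)+z^N$ are the numbers $\alpha+k/N$, where $\alpha$ is an exponent of $g$ and $0<k<N$. For large $N$ the spectrum, viewed as a measure on the real line, is therefore close to $N\cdot\Sp(g)*U$, where $U$ is the uniform distribution on $[0,1]$. The main result of this paper, Theorem \ref{main}, says that the factor $U$ is present even when no variable splits off. To an arbitrary isolated singularity $f$ in $n$ variables and a hyperplane we attach a {\it positive} measure $\nu(f)$ such that the counting functions of $\Sp(f)$ and $\nu(f)*U$ differ by at most the Milnor number $\mu'$ of the hyperplane section. For a general hyperplane $\mu'\leq\mu^{1-1/n}$, so the error is negligible as soon as the Milnor number $\mu$ of $f$ is large.

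The measure $\nu(f)$ comes from geometry in $n-1$ variables. Regard $f(x,z)$ as a family of functions of $x$. For small $z$ such a function has $\mu'$ critical points, and the critical values have different orders of magnitude. Those smaller than $|z|^s$ form a cluster. As $z\to0$, the vanishing cohomology of the cluster acquires a mixed Hodge structure, and hence a spectrum. The measure $\nu(f)$ is the integral of these spectra over $s>0$.

Our motivation is the question, raised by K.~Saito \cite{KS}, of how the exponents are distributed when the singularity gets worse and worse. He proposed to compare them with the continuous distribution $U^{*n}$, and found this limit for quasi-homogeneous singularities whose weights tend to zero and for certain sequences of irreducible plane curves. The same limit was obtained for non-degenerate singularities with dilated Newton diagrams in \cite{AS}, and irreducible curves were studied further in \cite{AAG}. Other limits do occur, as suspensions show (see \cite{EF} for a recent use of suspensions in the study of the spectrum). All these results rest on explicit formulas for the exponents. In Section \ref{limits} we treat arbitrary sequences with $\mu\to\infty$. We show that the limits form a compact convex set, and that they are exactly the measures $\kappa*U$ with $\kappa$ in the closure of the set of normalized measures $\nu(f)$. For plane curves this gives an explicit list. For $n\geq3$ we do not obtain a list, but we show that the obvious candidate, made of mixtures of spectra in $n-1$ variables, is too small. As a by-product, the eigenvalues of the monodromy equidistribute at the optimal rate $\mu^{-1/n}$.

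The closest relative of Theorem \ref{main} is Steenbrink's formula \cite{St2}, proved by M.~Saito \cite{MS3}, for the spectrum of $f+z^N$ when $f$ has a one-dimensional critical locus and $N$ is large. The computation in the Appendix uses the methods developed around that formula: Hodge modules on the plane with coordinates $(z,f)$, as in \cite{MS3,NS}, and iterated vanishing cycles, as in \cite{GLM}. Here we let $N$ pass through all the polar quotients of $f$. Cyclic covers allow us to neglect what happens at the polar quotients themselves.

{\bf Conventions.} Throughout, $n\geq2$. Measures are finite, possibly signed, compactly supported measures on the real line, and $\delta_a$ is the Dirac measure at $a$. We write $\tau(\leq\alpha)$ for $\tau((-\infty,\alpha])$ and set $\|\tau\|=\sup_\alpha|\tau(\leq\alpha)|$. Exponents of a singularity in $n$ variables lie in $(0,n)$. Critical points are counted with multiplicities.

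\section{Background and the main theorem}

\subsection{The spectrum}
Let $f:(\C^n,0)\to(\C,0)$ have an isolated critical point with Milnor number $\mu=\mu(f)$, and let $\Omega_f=\Omega^n_{\C^n,0}/df\wedge\Omega^{n-1}_{\C^n,0}$. The {\it order} of an $n$-form $\omega$ is the least $\alpha$ such that a term $t^{\alpha-1}(\log t)^k$ occurs in the expansion of $\int_{\gamma(t)}\omega/df$ for some flat family of cycles $\gamma(t)$ in the Milnor fibers. Let $V^{>\alpha}\Omega_f$ be the image of the forms of order $>\alpha$. The spectrum is the measure determined by
\[
\Sp(f)(\leq\alpha)=\dim\Omega_f/V^{>\alpha}\Omega_f .
\]
It agrees with the spectrum defined by the mixed Hodge structure on the vanishing cohomology \cite{SS,Var}. Its $\mu$ atoms $\alpha$, the exponents, are symmetric about $n/2$, and the numbers $e^{-2\pi i\alpha}$ are the eigenvalues of the monodromy. For functions of disjoint sets of variables, $\Sp(f+g)=\Sp(f)*\Sp(g)$.

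We will need two more facts. The first is that {\it each $V^{>\alpha}\Omega_f$ is an $\mathscr{O}_{\C^n,0}$-submodule}. Indeed, the filtration is induced by the microlocal $V$-filtration on $\mathscr{O}_{\C^n,0}$, which consists of ideals; see \cite[Sect.~1]{JKSY}.

The second is the semicontinuity theorem \cite{St1}. Suppose that a small deformation $f^\varepsilon$ of $f$ has critical points $p_1,\ldots,p_r$ near $0$ with the same critical value. Then $\sum_i\Sp(f^\varepsilon,p_i)(I)\leq\Sp(f)(I)$ for every interval $I=(a,a+1]$. Summing over the intervals to the left and to the right of $\alpha$, we get
\begin{equation}\label{semi}
\Big\|\Sp(f)-\sum_i\Sp(f^\varepsilon,p_i)\Big\|\leq\mu(f)-\sum_i\mu(f^\varepsilon,p_i).
\end{equation}
In particular, the spectrum is constant in connected families with constant $\mu$, and does not change when $f$ is multiplied by a unit.

\subsection{Polar quotients}
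Write the coordinates as $(x,z)$ with $x\in\C^{n-1}$. We call $f$ {\it admissible} if both $f$ and $f|_{z=0}$ have an isolated critical point at the origin, and we set $\mu'=\mu(f|_{z=0})$. The ring
\[
R=\C\{x,z\}/(\partial_{x_1}f,\ldots,\partial_{x_{n-1}}f)
\]
is a one-dimensional complete intersection with parameter $z$, so it is a free $\C\{z\}$-module of rank $\mu'$. Thus, for small $z$ the function $x\mapsto f(x,z)$ has $\mu'$ critical points near $0$. The critical values are Puiseux series $v_1(z),\ldots,v_{\mu'}(z)$, and $dv_j/dz$ is the value of $\partial_zf$ at the $j$th point. The rational numbers $q_j=\ord_zv_j>1$ will be called the {\it polar quotients}. Since $\mu=\dim R/(\partial_zf)=\sum_j\ord_z(dv_j/dz)$, we obtain Teissier's formula \cite{T1}
\begin{equation}\label{polar}
\mu+\mu'=q_1+\ldots+q_{\mu'}.
\end{equation}
The same argument shows that a germ $f$ with $df(0)=0$ is admissible provided $f|_{z=0}$ has an isolated critical point and no $v_j$ vanishes identically.

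\subsection{The averaged spectrum}
For an admissible $f$ and an integer $L\geq1$ put
\[
f_L(x,z)=f(x,z^L).
\]
This germ is admissible, with the same $\mu'$ and with polar quotients $Lq_j$. Hence
\begin{equation}\label{muL}
\mu(f_L)=L(\mu+\mu')-\mu'.
\end{equation}

\begin{proposition}\label{cover}
For all $\alpha$,
\[
0\leq\Sp(f_L)(\leq\alpha)-L\cdot\Sp(f)(\leq\alpha)\leq(L-1)\mu'.
\]
\end{proposition}
\noindent{\bf Proof.} In this proof the last variable of $f$ is called $w$, so that $f_L=f\circ\pi$ for the map $\pi$ given by $w=z^L$. The ring $R$ is free over $\C\{w\}$. Let $b\in R$ be the class of $\partial_wf$. Since $\partial_zf_L=Lz^{L-1}\partial_wf$, the decomposition of $\Omega_{f_L}$ under the deck group of $\pi$ is
\[
\Omega_{f_L}=\bigoplus_{k=0}^{L-1}Q_k\cdot z^k\,dx\wedge dz,\qquad Q_k=R/(wb)\ \ (k<L-1),\quad Q_{L-1}=R/(b).
\]
The deck group preserves orders of forms, so $V^{>\alpha}\Omega_{f_L}$ is the sum of its intersections with the summands. Let $I_k\subset R$ be the preimage of the $k$th intersection. Then $\Sp(f_L)(\leq\alpha)=\sum_k\dim R/I_k$. As $V^{>\alpha}\Omega_{f_L}$ is a submodule, the $I_k$ are ideals, and multiplication by $z$ gives
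\begin{equation}\label{chain}
wI_{L-1}\subset I_0\subset I_1\subset\ldots\subset I_{L-1}.
\end{equation}

The last summand is the invariant one, and $\pi^*$ identifies it with $\Omega_f$. The Milnor fiber of $f$ is the quotient of that of $f_L$ by the deck group. Hence $\pi_*$ is surjective on rational homology, and $\pi^*$ preserves orders. An invariant class in $V^{>\alpha}\Omega_{f_L}$ has, by averaging, an invariant representative of order $>\alpha$, and invariant $n$-forms are pull-backs. It follows that $I_{L-1}$ is the preimage of $V^{>\alpha}\Omega_f$, so $\dim R/I_{L-1}=\Sp(f)(\leq\alpha)$.

Finally, $I_{L-1}$ is a free $\C\{w\}$-module of rank $\mu'$. By (\ref{chain}), each of the $L-1$ other ideals has codimension between $0$ and $\mu'$ in it. \hfill$\blacksquare$

\medskip

Applying the proposition to $f_K$, we see that
\[
\left\|\frac{\Sp(f_{KL})}{KL}-\frac{\Sp(f_K)}{K}\right\|\leq\frac{\mu'}{K}
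\]
for all $K$ and $L$. So the limit
\[
\Av(f)=\lim_{L\to\infty}\frac1L\,\Sp(f_L)
\]
exists with respect to $\|\cdot\|$. We call it the {\it averaged spectrum}. It is a positive measure of mass $\mu+\mu'$ on $[0,n]$, symmetric about $n/2$. It satisfies $\Av(f_K)=K\cdot\Av(f)$ and
\begin{equation}\label{avsp}
0\leq\Av(f)(\leq\alpha)-\Sp(f)(\leq\alpha)\leq\mu'.
\end{equation}
By (\ref{muL}), $\Av(f)$ is constant in connected families with constant $\mu$ and $\mu'$. In particular, it does not change when terms of sufficiently high order are added to $f$.

\subsection{The main result}
In view of (\ref{avsp}), the statement announced in the Introduction is a statement about the averaged spectrum.

\begin{theorem}\label{main}
For every admissible $f$ there is a unique finitely supported measure $\nu(f)$ with $\Av(f)=\nu(f)*U$. This measure is positive, has mass $\mu+\mu'$, is supported in $\Q\cap[0,n-1]$ and is symmetric about $(n-1)/2$. For all $\alpha$,
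\[
0\leq(\nu(f)*U)(\leq\alpha)-\Sp(f)(\leq\alpha)\leq\mu'.
\]
\end{theorem}

\begin{remark}\label{susp}{\rm For $f=g(x)+z^N$ the theorem follows from the Thom--Sebastiani formula, and $\nu(f)=N\cdot\Sp(g)$. In general $\nu(f)$ is given by (\ref{nu}) below. Both bounds are attained, at $\alpha=0$ and at $\alpha=n$.}
\end{remark}

\noindent{\bf Proof of Theorem \ref{main}.} Let $\tau\neq0$ be finitely supported, let $a$ be its lowest atom, and suppose that $(a,a+\epsilon)$ contains no atoms, where $0<\epsilon\leq1$. Then
\begin{equation}\label{low}
(\tau*U)(\leq a+\epsilon)=\epsilon\cdot\tau(\{a\}).
\end{equation}
This proves uniqueness. It is enough to find a positive measure $\nu(f)$ with finite support in $\Q$ such that $\Av(f)=\nu(f)*U$, since the other assertions then follow from the properties of $\Av(f)$.

Let us call an admissible polynomial $f$ {\it prepared} if
\begin{itemize}
\item $f=P(x)+(\text{terms of degree}<d\text{ in }x)$, where $P$ is a form of degree $d$ with an isolated critical point;
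\item the origin is the only singular point of the hypersurface $f(x,0)=0$ in $\C^{n-1}$.
\end{itemize}
Replace $f$ by a Taylor polynomial of high degree and add a general form $P(x)$ of still higher degree. This does not change $\Av(f)$, and by Bertini's theorem the result is prepared. So we may assume that $f$ is prepared. Then all the $f_K$ are prepared as well.

We will interpolate between $0$ and $\Av(f)$ by means of the germs $f+z^N$. Let $2\leq N<N'$ be integers which are not polar quotients. For $\varepsilon\neq0$ and any $\eta$, the germ $f+\varepsilon z^N+\eta z^{N'}$ is admissible with polar quotients $\min(q_j,N)$. Hence $f+z^{N'}$ deforms to a germ which is joined to $f+z^N$ by a family with constant $\mu$ and $\mu'$. Substitute $z^L$ for $z$, apply (\ref{semi}), (\ref{polar}) and (\ref{muL}), and let $L\to\infty$. This gives
\begin{equation}\label{lip}
\|\Av(f+z^{N'})-\Av(f+z^N)\|\leq(N'-N)\mu'.
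\end{equation}
If $N$ exceeds all the $q_j$, the family $f+\varepsilon z^N$, $\varepsilon\in\C$, has constant $\mu$ and $\mu'$, so $\Av(f+z^N)=\Av(f)$.

Between the polar quotients there is an exact formula. For a small fixed $z\neq0$ consider the relative cohomology
\[
H_N=H^{n-1}\big(\{x:|f(x,z)|\leq|z|^N\},\ \{x:f(x,z)=z^N\};\ \Q\big)
\]
with the monodromy along the boundary of the disk of radius $|z|^N$. Its dimension is the number of critical points with values in the disk, that is, the number of $j$ with $q_j>N$. The following lemma is proved by a computation with mixed Hodge modules, which we postpone to Appendix \ref{app}.

\begin{lemma}\label{key}
Let $f$ be prepared. To every integer $N\geq2$ which is not a polar quotient one can attach a measure $S_N=\sum_l\delta_{a_l}$, $a_l\in\Q$, with the following properties.
\begin{itemize}
\item[(a)] The numbers $e^{-2\pi ia_l}$ are the eigenvalues of the monodromy on $H_N$, with multiplicities.
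\item[(b)] If $[N,N+1]$ contains no polar quotient, then
\[
\Av(f+z^{N+1})-\Av(f+z^N)=\big((N+1)S_{N+1}-NS_N\big)*U.
\]
\end{itemize}
\end{lemma}

Choose an integer $D$, depending only on $\mu'$, which is divisible by the orders of all roots of unity of degree $\leq\mu'$ over $\Q$. By (a), $S_N$ is supported in $\frac1D\Z$ and has mass $\leq\mu'$. In the situation of (b), the estimate (\ref{lip}) gives
\[
N\,\|(S_{N+1}-S_N)*U\|\leq\mu'+\|S_{N+1}*U\|\leq2\mu'.
\]
On the other hand, by (\ref{low}) the norm on the left is at least $1/D$ unless $S_{N+1}=S_N$. Thus, if $N>2\mu'D$ and $[N,N+1]$ contains no polar quotient, then
\begin{equation}\label{step}
S_{N+1}=S_N,\qquad\Av(f+z^{N+1})-\Av(f+z^N)=S_N*U.
\end{equation}
Note that (\ref{lip}) and (\ref{step}) apply to every $f_K$ with the same constants.

For a rational $s>0$ which is not a polar quotient set
\[
\Lambda(s)=\frac1K\,\Av(f_K+z^{sK}),
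\]
where $sK$ is an integer $\geq2$. This does not depend on $K$. We have
\[
\|\Lambda(s')-\Lambda(s)\|\leq|s'-s|\,\mu',\qquad\|\Lambda(s)\|\leq s\mu',
\]
and $\Lambda(s)=\Av(f)$ for large $s$.

Suppose that $[s,s']$ contains no polar quotient. Take $K$ large and divisible, and sum (\ref{step}) for $f_K$ over $sK\leq N<s'K$. We obtain
\[
\Lambda(s')-\Lambda(s)=(s'-s)\,S*U,
\]
where $S$ is the common value of the measures $S_N$ attached to $f_K$ for $sK\leq N\leq s'K$. By (\ref{low}), $S$ does not depend on $K$, and it does not change when $[s,s']$ is replaced by a subinterval. So it depends only on the component of $(0,\infty)\setminus\{q_1,\ldots,q_{\mu'}\}$ that contains $s$. Denote it by $S(s)$; it vanishes on the unbounded component. Since $\Lambda$ has no jumps at the polar quotients and tends to $0$ as $s\to0$, we conclude that $\Av(f)=\nu(f)*U$ with
\begin{equation}\label{nu}
\nu(f)=\int_0^\infty S(s)\,ds .
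\end{equation}
This is a finite positive combination of Dirac measures at rational points. \hfill$\blacksquare$

\section{Application to K.~Saito's problem on the distribution of exponents}\label{limits}

\subsection{The set of limit distributions}
Any isolated singularity becomes admissible after a general linear change of coordinates. The Milnor numbers $\mu^{(i)}$ of its general $i$-dimensional sections form a log-convex sequence with $\mu^{(0)}=1$ \cite{T1,T2}, so in such coordinates
\[
\mu'\leq\mu^{1-1/n}.
\]

\begin{corollary}\label{rate}
Let $f$ be an isolated singularity in $n$ variables, written in general coordinates. Then
\[
\left\|\frac{\Sp(f)}{\mu}-\frac{\nu(f)}{\mu+\mu'}*U\right\|\leq\mu^{-1/n}.
\]
The proportion of the eigenvalues of the monodromy lying in an arc of length $2\pi\ell$ differs from $\ell$ by at most $(n+1)\mu^{-1/n}$.
\end{corollary}
\noindent{\bf Proof.} If $0\leq A\leq\mu$ and $A\leq B\leq A+\mu'$, then $\left|\frac A\mu-\frac B{\mu+\mu'}\right|\leq\frac{\mu'}{\mu+\mu'}$. This proves the first claim. For the second, by taking complements and limits, it suffices to count the exponents in $\bigcup_{k=0}^{n-1}(a+k,a+\ell+k]$ where $0\leq a<a+\ell\leq1$. The measure $\nu(f)*U$ of this set is $\ell(\mu+\mu')$, and each of the $n$ intervals contributes an error of at most $\mu'$. \hfill$\blacksquare$

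\medskip

The rate cannot be improved: for a homogeneous singularity of degree $d$ the eigenvalues are $d$th roots of unity, and $\mu^{1/n}=d-1$.

Let $\sS_n$ be the set of probability measures $\Sp(f)/\mu(f)$, where $f$ runs through the isolated singularities in $n$ variables. Let $\sL_n$ be the set of {\it limit distributions}, that is, of weak limits of sequences of such measures with $\mu\to\infty$. Finally, let $\sK_n$ be the weak closure of the set of measures $\nu(f)/(\mu+\mu')$, where $f$ is admissible. Both $\sL_n$ and $\sK_n$ are compact.

\begin{theorem}\label{class}
We have $\sL_n=\{\kappa*U:\kappa\in\sK_n\}$. The set $\sK_n$ is convex and contains $\sS_{n-1}$.
\end{theorem}

Thus every limit distribution has a density $\rho(\alpha)=\kappa((\alpha-1,\alpha])\leq1$, and $\sum_{k\geq0}\rho(\alpha-k)$ is a non-decreasing function of $\alpha$.

\medskip

\noindent{\bf Proof of Theorem \ref{class}.} By Corollary \ref{rate} and compactness, every limit distribution has the stated form. Conversely, $\nu(f)*U/(\mu+\mu')$ is the limit of $\Sp(f_L)/\mu(f_L)$, and $\sL_n$ is closed. The inclusion $\sS_{n-1}\subset\sK_n$ follows from Remark \ref{susp}.

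Convolution with $U$ is injective, as one sees by taking Fourier transforms. To prove convexity, it therefore suffices to show that for any admissible $f^{(1)},\ldots,f^{(r)}$, not necessarily distinct, the normalization of $\sum_i\Av(f^{(i)})$ lies in $\sL_n$. Let $\mu_i,\mu_i'$ be the Milnor numbers attached to $f^{(i)}$.

Pick distinct points $p_i\in\C^{n-1}$ and a polynomial $G(\xi,w)$ which agrees with $f^{(i)}(\xi-p_i,w)$ to a high order at $(p_i,0)$. Add to it a general polynomial in $\xi$ of large degree $e$ that vanishes to a high order at the $p_i$. By Bertini's theorem, we may then assume that the $p_i$ are the only singular points of $G(\xi,0)=0$, and that $G=P(\xi)+(\text{terms of degree}<e\text{ in }\xi)$ for a form $P$ with an isolated critical point. Consider the polynomials
\[
F^\varepsilon(x,z)=(z+\varepsilon)^e\,G\Big(\frac{x}{z+\varepsilon},\,z^K\Big).
\]
We have $F^0(x,0)=P(x)$. The critical values of $F^0(\cdot,z)$ are $z^ev(z^K)$, where $v(w)$ runs through the $(e-1)^{n-1}$ critical values of $G(\cdot,w)$. The series $v$ has order $0$ unless the corresponding critical point tends to one of the $p_i$. So $F^0$ is admissible, and (\ref{polar}) gives
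\[
\mu(F^0)=(e-1)^n+K\sum_i(\mu_i+\mu_i').
\]
For $\varepsilon\neq0$, the germ of $F^\varepsilon$ at $(\varepsilon p_i,0)$ is, up to a unit and a change of coordinates, the germ of $G(\xi,z^K)$ at $(p_i,0)$. Its Milnor number is $K(\mu_i+\mu_i')-\mu_i'$. Hence the right-hand side of (\ref{semi}) for this deformation does not depend on $K$, and $\Sp(F^0)/K\to\sum_i\Av(f^{(i)})$ as $K\to\infty$. \hfill$\blacksquare$

\subsection{Plane curves}
For $n=2$ the answer is explicit.

\begin{corollary}
The limit distributions of the exponents of reduced plane curve singularities are exactly the measures
\[
c_\infty\,U*U+\sum_{m\geq2}\frac{c_m}{m-1}\sum_{k=1}^{m-1}\delta_{k/m}*U,
\]
where the coefficients $c_2,c_3,\ldots,c_\infty$ are non-negative and add up to $1$.
\end{corollary}
\noindent{\bf Proof.} Let $f$ be prepared. By the maximum principle, $\{x\in\C:|f(x,z)|\leq|z|^N\}$ is a disjoint union of disks. If they are mapped with degrees $m_1,m_2,\ldots$, then the monodromy on $H_N$ has the characteristic polynomial $\prod_l(t^{m_l}-1)/(t-1)$. The same holds for every $f_K$. The measures $S(s)$ in (\ref{nu}) are supported in $[0,1]$ because $\nu(f)$ is. So Lemma \ref{key}(a) shows that each $S(s)$ is a sum of measures $\Sp(x^m)=\sum_{k=1}^{m-1}\delta_{k/m}$. Together with Theorem \ref{class}, this means that $\sK_2$ is the closed convex hull of $\sS_1$. It remains to note that the closure of $\sS_1$ is $\sS_1\cup\{U\}$. \hfill$\blacksquare$

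\subsection{More than two variables}
One might now expect $\sK_n$ to be the closed convex hull of $\sS_{n-1}$ for all $n$. However, a cluster of critical values need not behave like a collection of isolated singularities.

\begin{proposition}
For $n\geq3$ the set $\sK_n$ is strictly larger than the closed convex hull of $\sS_{n-1}$.
\end{proposition}
\noindent{\bf Proof.} Let $f$ be a general linear combination of $x^3$, $x^2y^2$, $x^2z^2$, $y^7$, $z^7$. It is admissible, and all the $f_L$ are Newton non-degenerate. By \cite{MS1}, the exponents of $f_L$ smaller than $1$ are the values smaller than $1$ of the Newton function
\[
\min\Big(\frac{2i+j+k/L}{6},\ \frac{5i+2j+2k/L}{14}\Big)
\]
at the triples of positive integers $(i,j,k)$. Letting $L\to\infty$, we find for $\alpha<1$
\begin{align*}
\Av(f)(\leq\alpha)&=\sum_{i,j\geq1}\max\big(0,\ 6\alpha-2i-j,\ 7\alpha-\tfrac52i-j\big)\\
&=7\sum_{k=0}^3\big(\alpha-\tfrac12-\tfrac k7\big)_++6\big(\alpha-\tfrac56\big)_+ .
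\end{align*}
So the restriction of $\nu(f)$ to $[0,1)$ is $7\sum_{k=0}^3\delta_{1/2+k/7}+6\,\delta_{5/6}$.

Add $n-3$ squares of new variables to $f$, denote by $\nu$ the resulting measure, and put $b=(n-2)/2$. By symmetry, $\nu$ is supported in the finite set
\[
A=b+\big\{0,\tfrac17,\tfrac27,\ldots,\tfrac67,1,\ \tfrac13,\tfrac12,\tfrac23\big\}.
\]
It violates the inequality
\begin{equation}\label{sep}
\tau(\{b+\tfrac17\})+\tau(\{b+\tfrac13\})\geq2\,\tau(\{b\}),
\end{equation}
because $7+6<14$.

We claim that (\ref{sep}) holds for $\tau=\Sp(g)$ whenever $g$ is an isolated singularity in $n-1$ variables with all exponents in $A$. We may assume that $b$ is an exponent of $g$. If $g$ had corank $\geq4$, it would deform to a germ whose principal part is a general cubic form in four variables plus squares. That germ has the exponent $b-\frac16$, contrary to semicontinuity. So $g$ is stably equivalent to a germ in three variables with minimal exponent $1$. The corresponding surface is log canonical and not rational \cite{Kol}. Hence it is simple elliptic or a cusp \cite{Ish}, that is, of type $T_{p,q,r}$ with $\frac1p+\frac1q+\frac1r\leq1$. The exponents of $g$ are then $b$, $b+1$ and the numbers $b+k/m$ with $0<k<m$, for $m=p,q,r$ \cite{AGV}. Thus $p,q,r\in\{2,3,7\}$, and at most one of them equals $2$. This proves the claim.

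There are only finitely many spectra with a given Milnor number, so the closure of $\sS_{n-1}$ is $\sS_{n-1}\cup\sL_{n-1}$. If the normalization of $\nu$ lay in the closed convex hull, it would be the barycenter of a probability measure on this compact set. That measure would be concentrated on the elements supported in $A$. The elements of $\sL_{n-1}$ have no atoms by Theorem \ref{class}, so $\nu$ would satisfy (\ref{sep}), a contradiction. \hfill$\blacksquare$

\appendix
\section{Proof of Lemma \ref{key}}\label{app}

We use mixed Hodge modules \cite{MS2}. Complex coefficients appear only through eigenspaces of automorphisms of finite order. The functors $\psi$ and $\phi$ are shifted so as to preserve perversity. The notation is as follows.
\begin{itemize}
\item For an invertible function $h$ and $c\in\Q$, $\cL(h^c)$ is the rank one variation of type $(0,0)$ whose $D$-module is $\mathscr{O}\cdot h^c$.
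\item We write $\psi_g=\bigoplus_{\theta\in\Q/\Z}\psi_{g,\theta}$, where the monodromy has the eigenvalue $e^{-2\pi i\theta}$ on $\psi_{g,\theta}$, and similarly for $\phi_g$. Thus $\psi_{g,\theta}\cN=\psi_{g,0}(\cN\otimes\cL(g^{-\theta}))$.
\item For a mixed Hodge structure $H=\bigoplus_\theta H_\theta$ put
\[
\sigma(H)=\sum_{0<\theta\leq1}\sum_p\dim\Gr_F^pH_\theta\cdot\delta_{\theta-p},
\]
and extend $\sigma$ to complexes by alternating sums. If $H$ is the vanishing cohomology of an isolated singularity in $n$ variables, the spectrum is $\sigma(H)*\delta_{n-1}$.
\item For a locally closed $Z\subset g^{-1}(0)$ put $\sigma(\cN,g,Z)=\sigma(R\Gamma_c(Z,\psi_g\cN))$. This is additive in $Z$.
\end{itemize}

\begin{lemma}\label{twist}
Let $g$ be a regular function, $h$ an invertible one, and $\cN$ a mixed Hodge module on $\{g\neq0\}$. In the Grothendieck group,
\[
[\psi_{hg^N,\theta}\cN]=[\psi_{g,N\theta}\cN\otimes\cL(h^{-\theta})].
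\]
\end{lemma}
\noindent{\bf Proof.} Let $i$ and $j$ be the inclusions of $\{g=0\}$ and of its complement. If $\cN$ is pure of weight $m$, the weight filtration on $\psi_{g,0}\cN$ is the monodromy filtration centered at $m-1$. By the primitive decomposition, its graded pieces are determined by those of the kernel of the logarithm of the monodromy. This kernel is $\mathscr{H}^{-1}i^*j_*\cN$. So $[\psi_{g,0}\cN]$ depends only on the zero set of $g$, and by exactness the same is true for mixed $\cN$. Therefore
\[
[\psi_{hg^N,\theta}\cN]=[\psi_{g,0}(\cN\otimes\cL(g^{-N\theta})\otimes\cL(h^{-\theta}))].
\]
The last factor is smooth along $g=0$ and can be taken out. \hfill$\blacksquare$

\begin{lemma}\label{jacobi}
Let $\cP$ be a mixed Hodge module on the $y$-line which is smooth away from $0$, and let $W=\C\setminus\{-1\}$. For $\theta\in\Q\cap(0,1)$ regard
\[
C_\theta=R\Gamma_c\big(W,\,\cP\otimes\cL((1+y)^{-\theta})\big)
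\]
as concentrated in the index $\theta$. For all but finitely many $\theta$, the measure $\sigma(C_\theta)$ is obtained from $\sigma(\phi_y\cP)$ by moving each atom $a$ to the point of $(a-1,a)$ congruent to $\theta$ modulo $\Z$.
\end{lemma}
\noindent{\bf Proof.} The assertion is additive in $\cP$ and is unaffected by tensoring with a constant Hodge structure. A pure polarizable variation on $\C^*$ has semisimple quasi-unipotent monodromy, so it becomes constant on a finite cover. This leaves three cases.

If $\cP$ is the one-dimensional structure of type $(0,0)$ placed at $0$, then $\sigma(\phi_y\cP)=\delta_1$ and $\sigma(C_\theta)=\delta_\theta$.

If $\cP$ is constant, both measures vanish.

Let $\cP$ be $\cL(y^a)[1]$, $0<a<1$, extended by zero. Then $\sigma(\phi_y\cP)=\delta_a$. For $\theta\neq a$ the local system $\cL(y^a(1+y)^{-\theta})$ has non-trivial monodromy at $0$, $-1$ and $\infty$. So $C_\theta$ is one-dimensional, sits in degree $0$ and is pure of weight $1$. It has type $(1,0)$ if and only if there is a non-zero square integrable form $r(y)\,y^{a-1}(1+y)^{-\theta}dy$ with $r$ a polynomial, that is, if and only if $a<\theta$. Hence $\sigma(C_\theta)$ is $\delta_{\theta-1}$ for $\theta>a$ and $\delta_\theta$ for $\theta<a$. \hfill$\blacksquare$

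\medskip

We turn to Lemma \ref{key}. Let $X\subset\PP^{n-1}\times\C^2$ be the closure of $\{(x,z,u):f(x,z)=u\}$ and let $\Phi:X\to\C^2$ be the projection. Since $f$ is prepared, $X$ is smooth, the fibers of $\Phi$ are transversal to the hyperplane at infinity, and the origin is the only singular point of $\Phi^{-1}(0)$. Near $0$ the discriminant of $\Phi$ consists of the branches $u=v_j(z)$. Put
\[
\cM=\mathscr{H}^0\Phi_*\Q_X[n].
\]
The other cohomology modules of $\Phi_*\Q_X[n]$ are constant, by the relative Lefschetz hyperplane theorem and duality. For $c\in\Q\setminus\Z$ let $\cM_c$ be $\cM\otimes\cL(z^c)$, extended by zero to $z=0$. Let $g_N=u+z^N$, so that $f+z^N=g_N\circ\Phi$. We claim that
\begin{equation}\label{plane}
\Sp((f+z^N)_L)=\Sp(f+z^N)+\sum_{k=1}^{L-1}\sigma(\cM_{k/L},g_N,\{0\})*\delta_{n-1}.
\end{equation}
Indeed, the direct image of the constant sheaf under $(x,z)\mapsto(x,z^L)$ is the sum of the constant sheaf and of the sheaves $\cL(z^{k/L})$ extended by zero. At a smooth point of $\Phi^{-1}(0)$ the functions $z$ and $g_N\circ\Phi$ are part of a coordinate system, so the nearby cycles of the latter sheaves have zero stalk there. For the same reason, constant modules on $\C^2$ contribute nothing after the twist by $\cL(z^{k/L})$. Now (\ref{plane}) follows because $\psi$ commutes with proper direct images.

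We will divide (\ref{plane}) by $L$ and let $L\to\infty$. So we need $\sigma(\cM_c,g_N,\{0\})$ only for {\it general} $c$, meaning $c$ outside a finite subset of $\Q/\Z$.

Let $Y_N\to\C^2$ be the composition of $N$ blow-ups, first of the origin and then, each time, of the point where the last exceptional curve meets the strict transform of $u=0$. The exceptional curves $E_1,\ldots,E_N$ form a chain, and $z$, $u$ vanish along $E_k$ to orders $1$, $k$. The function $y=u/z^N$ is a coordinate on $E_N$. The exceptional set is the disjoint union of
\[
Z_N=E_1\cup\ldots\cup E_{N-1}\quad\text{and}\quad A_N=E_N\setminus\{y=\infty\},
\]
and $(z,y)$ are coordinates along $A_N$. By proper base change,
\begin{equation}\label{split}
\sigma(\cM_c,g_N,\{0\})=\sigma(\cM_c,g_N,Z_N)+\sigma(\cM_c,g_N,A_N).
\end{equation}

Assume that $N$ is not a polar quotient. In the coordinates $(z,y)$ the branches of the discriminant are $y=v_j(z)/z^N$, so they meet $A_N$ at most at $y=0$. Hence the mixed Hodge module
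\[
\cP=\psi_z\cM=\bigoplus_{\beta\in\Q/\Z}\cP_\beta
\]
on $A_N$ is smooth away from $0$. We define
\[
S_N=\sigma(\phi_y\cP)*\delta_{n-2},
\]
where $\sigma$ refers to the monodromy in $y$. Since $\phi_y\cP$ is a single mixed Hodge structure and not a complex, $S_N$ is a sum of Dirac measures. The vector space underlying $\phi_y\cP$ is the cohomology of the disk $|y|\leq1$, at a small fixed $z$, relative to a boundary point and with coefficients in $\cM$. The constant cohomology modules and the hyperplane at infinity do not contribute to relative cohomology, so this space is $H_N$. This proves (a).

Let us compute the second term of (\ref{split}), using $g_N=(1+y)z^N$. At the point $y=-1$ the local Milnor fiber of $g_N$ is an annulus which goes once around $z=0$, and $\cM$ is a local system on it. For general $c$ the monodromy of $\cM_c$ along the annulus has no eigenvalue $1$, so the point contributes zero. On $W$, Lemma \ref{twist} gives
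\[
[\psi_{g_N,\theta}\cM_c]=[\cP_{N\theta-c}\otimes\cL((1+y)^{-\theta})].
\]
By Lemma \ref{jacobi}, for general $c$ each atom $a$ of $\sigma(\phi_y\cP_\beta)$ contributes the $N$ points $t\in(a-1,a)$ with $Nt\equiv\beta+c$ modulo $\Z$. As $c$ runs through $\frac1L\Z/\Z$, these points fill an arithmetic progression with step $1/(NL)$, up to a bounded number of exceptions. Therefore
\begin{equation}\label{second}
\lim_{L\to\infty}\frac1L\sum_{k=1}^{L-1}\sigma(\cM_{k/L},g_N,A_N)*\delta_{n-1}=N\,S_N*U.
\end{equation}

As for the first term, $g_N=(1+z^N/u)\,u$, and the function $1+z^N/u$ is regular near $Z_N$ and equals $1$ on $Z_N$. By Lemma \ref{twist},
\[
\sigma(\cM_c,g_N,Z_N)=\sigma(\cM_c,u,Z_N).
\]
Suppose now that $[N,N+1]$ contains no polar quotient. The map $Y_{N+1}\to Y_N$ is an isomorphism near $Z_N$, and $Z_{N+1}\setminus Z_N$ is the union of $\C^*\subset E_N$ and the point $E_N\cap E_{N+1}$. We check that neither piece contributes to $\sigma(\cM_c,u,Z_{N+1})$ for general $c$.

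Along $\C^*$ we have $u=yz^N$, so $[\psi_{u,\theta}\cM_c]=[\cP_{N\theta-c}\otimes\cL(y^{-\theta})]$. This class contributes only if some $\cP_\beta$ has a constituent $\cL(y^a)$ with $\theta\equiv a$ and $N\theta-c\equiv\beta$. That leaves finitely many $c$ modulo $\Z$.

At $E_N\cap E_{N+1}$ the functions $y$ and $y'=z/y$ are local coordinates, and $u=y^{N+1}y'^{N}$. No branch of the discriminant passes through this point, since no $q_j$ lies in $(N,N+1)$. The local Milnor fiber of $u$ is again an annulus going once around $z=0$, so the stalk vanishes for general $c$.

Thus $\sigma(\cM_c,g_{N+1},Z_{N+1})=\sigma(\cM_c,g_N,Z_N)$ for general $c$. Subtracting (\ref{plane}) for $N$ from (\ref{plane}) for $N+1$, dividing by $L$, and using (\ref{split}) and (\ref{second}), we obtain (b). \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{AAG} M.~Alberich-Carrami\~nana, J.~\`Alvarez Montaner, R.~G\'omez-L\'opez, {\it Limit distribution of Hodge spectral exponents of irreducible plane curve singularities}, preprint, 2024.

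\bibitem{AS} P.~Almir\'on, M.~Schulze, {\it Limit spectral distribution for non-degenerate hypersurface singularities}, C. R. Math. Acad. Sci. Paris {\bf 360} (2022).

\bibitem{AGV} V.~I.~Arnold, S.~M.~Gusein-Zade, A.~N.~Varchenko, {\it Singularities of differentiable maps}, Vol.~II, Birkh\"auser, 1988.

\bibitem{EF} D.~Eriksson, G.~Freixas i Montplet, {\it Spectrum of singularities, analytic torsion and Calabi--Yau degenerations}, arXiv:2609.12849.

\bibitem{GLM} G.~Guibert, F.~Loeser, M.~Merle, {\it Iterated vanishing cycles, convolution, and a motivic analogue of a conjecture of Steenbrink}, Duke Math. J. {\bf 132} (2006).

\bibitem{Ish} S.~Ishii, {\it Introduction to singularities}, Springer, 2014.

\bibitem{JKSY} S.-J.~Jung, I.-K.~Kim, M.~Saito, Y.~Yoon, {\it Hodge ideals and spectrum of isolated hypersurface singularities}, Ann. Inst. Fourier {\bf 72} (2022).

\bibitem{Kol} J.~Koll\'ar, {\it Singularities of pairs}, Proc. Sympos. Pure Math. {\bf 62}, Part 1, Amer. Math. Soc., 1997.

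\bibitem{NS} A.~N\'emethi, J.~H.~M.~Steenbrink, {\it Spectral pairs, mixed Hodge modules, and series of plane curve singularities}, New York J. Math. {\bf 1} (1994/95).

\bibitem{KS} K.~Saito, {\it The zeroes of characteristic function $\chi_f$ for the exponents of a hypersurface isolated singular point}, Adv. Stud. Pure Math. {\bf 1}, North-Holland, 1983.

\bibitem{MS1} M.~Saito, {\it Exponents and Newton polyhedra of isolated hypersurface singularities}, Math. Ann. {\bf 281} (1988).

\bibitem{MS2} M.~Saito, {\it Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. {\bf 26} (1990).

\bibitem{MS3} M.~Saito, {\it On Steenbrink's conjecture}, Math. Ann. {\bf 289} (1991).

\bibitem{SS} J.~Scherk, J.~H.~M.~Steenbrink, {\it On the mixed Hodge structure on the cohomology of the Milnor fibre}, Math. Ann. {\bf 271} (1985).

\bibitem{St1} J.~H.~M.~Steenbrink, {\it Semicontinuity of the singularity spectrum}, Invent. Math. {\bf 79} (1985).

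\bibitem{St2} J.~H.~M.~Steenbrink, {\it The spectrum of hypersurface singularities}, Ast\'erisque {\bf 179--180} (1989).

\bibitem{T1} B.~Teissier, {\it Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque {\bf 7--8} (1973).

\bibitem{T2} B.~Teissier, {\it Sur une in\'egalit\'e \`a la Minkowski pour les multiplicit\'es}, appendix to a paper by D.~Eisenbud and H.~Levine, Ann. of Math. {\bf 106} (1977).

\bibitem{Var} A.~N.~Varchenko, {\it Asymptotic Hodge structure in the vanishing cohomology}, Math. USSR Izv. {\bf 18} (1982).

\end{thebibliography}

\end{document}
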